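\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A Short Proof of Localisation for Rough Paths on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cass, Litterer and Lyons that a rough
path on a Lipschitz-$\gamma$ manifold is a finite concatenation of classical
rough paths in charts, and recover from it their existence theorem for rough
differential equations.
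\end{abstract}

\section{Introduction}

A geometric rough path $Y$ on a Banach space, in the sense of Lyons
\cite{lyons}, can be recovered from the integrals
\[
\int\beta(Y)\,dY
\]
of one forms along it. Accounts of the linear theory are given in Lyons,
Caruana, L\'evy \cite{LCL} and Friz, Victoir \cite{FV}. One forms make sense on
a manifold, and Cass, Litterer and Lyons \cite{CLL} used this to define a rough
path on a Lipschitz-$\gamma$ manifold $M$. It is a functional $Z$ which turns
vector valued one forms into classical rough paths, respects the chain rule for
maps from $M$ to linear spaces, and obeys a uniform bound. No path in $M$ is
part of the data, and $Z$ is not assumed to be linear or local.

The central result of \cite{CLL} is that such a functional localises. Its
support is the image of a continuous path, this path stays in one chart for a
time that does not depend on where it starts, and during that time $Z$ is
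integration against a classical rough path in the chart. These statements are
Theorems 4.19, 4.20 and 4.26 and Corollaries 4.21 and 4.27 of \cite{CLL}, in
the numbering of the arXiv version. They lead to the global existence of
solutions to rough differential equations, Theorem 5.9 there.

The original proof starts from the support. It shows by a case analysis in an
auxiliary Euclidean space that $Z$ is local in the one form, and that the union
of two sets missed by $Z$ is missed by $Z$. It then excludes distant points
from the support one at a time, and reaches the formula for $Z$ in a chart at
the end. The authors remark on the complexity of this argument in their closing
section, and we know of no other proof. Later work has mostly changed the
definition. Boutaib, Lyons \cite{BL} and Cass, Driver, Litterer, Ferrucci
\cite{CDLF} begin with rough paths in charts, Cass, Driver, Litterer \cite{CDL}
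work on embedded submanifolds, and Bailleul \cite{bailleul} uses solutions of
rough differential equations as integrators. Boutaib \cite{boutaib} retains the
functional definition and quotes the results of \cite{CLL}.

We keep the definition and the generality of \cite{CLL}, and prove the formula
in a chart first. Let $\phi$ be a chart map and $\rho$ a bump function in its
domain. If a cut-off $b$ is supported where $\rho=1$ in coordinates, then
$b(\phi)\,d\rho$ is the zero form on $M$. This forces the image of $Z$ under
$\rho$ to stay at the value one for as long as its image under $\phi$ stays
where $b=1$. Next, any compactly supported one form is the pullback of a
Euclidean form which coincides with its expression in the chart $\phi$ wherever
the coordinate corresponding to $\rho$ is close to one. The chart formula
follows from these two observations, and the statements about the support can
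be read off from it.

Several ingredients are borrowed. Pulling one forms back along a Whitney type
map and carrying bump functions as extra coordinates are both devices of
\cite{CLL} (Theorem 4.5, Lemma 4.28 and Proposition 4.29). Our telescoping
partition of unity is the textbook one, see Rudin \cite[Theorem 2.13]{rudin},
and the identity $b(\phi)\,d\rho=0$ plays a part similar to the locality axiom
of Ambrosio, Kirchheim \cite{AK}. The contribution of this note is to combine
them so that one chart overrides all the others, which reduces the theorem to
the single Proposition \ref{key}. No result of \cite{CLL} is assumed. The only
input from rough path theory is the continuity of the classical integral and,
for differential equations, the universal limit theorem.

\section{Background: Rough paths on Banach spaces}

Throughout, $1\leq p<\gamma$ are fixed. Let $\theta>0$ and let $k$ be the
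integer with $k<\theta\leq k+1$. A Banach space valued map on a convex open
subset of a Banach space is \emph{Lip-$\theta$} if its derivatives of orders
$0,\dots,k$ are bounded and the last is $(\theta-k)$-H\"older. Its norm is the
largest of these bounds and the H\"older constant. By Taylor's formula this is,
on such sets, the notion of Stein \cite{stein}. By the product and chain rules,
products and composites of Lip-$\gamma$ maps are Lip-$\gamma$, and
Lip-$(\gamma-1)$ one forms are preserved under multiplication by Lip-$\gamma$
functions and under pullback by Lip-$\gamma$ or bounded linear maps. In each
case the new norm is bounded in terms of the old ones.

The \emph{lift} of a continuous path of bounded variation is its signature
truncated at level $\lfloor p\rfloor$, and a \emph{geometric $p$-rough path} $Y$
is a limit of lifts in the $p$-variation metric. Tensor powers carry the
projective norm. A control is a continuous, superadditive function
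$\omega(s,t)\geq0$ which vanishes on the diagonal. It \emph{controls} $Y$ if
\[
\Vert Y^{i}_{s,t}\Vert\leq\omega(s,t)^{i/p},\qquad i=1,\dots,\lfloor p\rfloor .
\]
(The customary factorial constants amount to a rescaling of $\omega$.) We call
$Y$ \emph{trivial} if all these levels vanish. A \emph{based} rough path comes
with a starting point $y_{0}$, and its \emph{trace} is
$y_{t}=y_{0}+Y^{1}_{0,t}$. Its restriction to $[s,t]$ is based at $y_{s}$.
Rough paths over consecutive intervals are concatenated by tensor
multiplication, written $\ast$, and concatenating approximations shows that
$\ast$ preserves geometric rough paths. By multiplicativity, two rough paths
that agree over each interval of a partition are equal.

We quote two theorems of Lyons \cite{lyons}; see \cite[Theorems 4.12 and
5.3]{LCL} and, in finite dimensions, \cite[Chapter 10]{FV}. The second is
needed only in Section \ref{sec-rde}.

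\begin{theorem}\label{integral}
Let $\beta$ be a Banach space valued Lip-$(\gamma-1)$ one form on a Banach
space $W$. The map taking the based lift of a bounded variation path $y$ to the
lift of $\int\beta(y)\,dy$ extends to a continuous map
$Y\mapsto\int\beta(Y)\,dY$ from based geometric $p$-rough paths on $W$ to
geometric $p$-rough paths. If $\omega$ controls $Y$ over $[0,T]$, then
$C\Vert\beta\Vert^{p}\omega$ controls the integral, where $C$ depends only on
$p$, $\gamma$ and $\omega(0,T)$.
\end{theorem}

\begin{theorem}[Universal Limit Theorem]\label{ult}
Let $f:\R^{e}\rightarrow L(\R^{d},\R^{e})$ be Lip-$\gamma$. The map taking an
initial point and the lift of a bounded variation path $u$ to the lift of the
solution of $dy=f(y)\,du$ extends continuously to geometric $p$-rough paths. If
$\omega$ controls the signal over $[0,T]$, then $C\omega$ controls the
solution, where $C$ depends only on $p$, $\gamma$ and upper bounds for
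$\omega(0,T)$ and $\Vert f\Vert$.
\end{theorem}

The usual rules of calculus carry over to the rough integral.

\begin{lemma}\label{rules}
Let $Y$ be a based geometric $p$-rough path on $W$ with trace $y$, and let
$F:W\rightarrow W'$ be Lip-$\gamma$ or bounded linear.
\begin{enumerate}
\item Integration commutes with restriction to a subinterval $J$. Two one forms
which agree near $y(J)$ have the same integral over $J$.
\item The path $F_{\ast}Y:=\int dF(Y)\,dY$, based at $F(y_{0})$, has trace
$F\circ y$.
\item $\int F^{\ast}\beta(Y)\,dY=\int\beta(F_{\ast}Y)\,d(F_{\ast}Y)$ for every
Lip-$(\gamma-1)$ one form $\beta$ on $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take bounded variation paths $y^{k}$ from $y_{0}$ whose lifts converge to $Y$.
Then $y^{k}\rightarrow y$ uniformly, so each assertion holds for $y^{k}$, when
$k$ is large, by Stieltjes calculus. Pass to the limit with Theorem
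\ref{integral}, which also shows that the lifts of $F\circ y^{k}$ converge to
$F_{\ast}Y$.
\end{proof}

If $y(J)$ lies in an open ball $B\subseteq\R^{d}$, we apply these rules over
$J$ to forms and maps given only on $B$, after multiplying them by a function
in $C_{c}^{\infty}(B)$ equal to one near $y(J)$. By the first rule the choice
of this function does not matter.

\section{Lip-$\gamma$ manifolds}

Let $M$ be a topological manifold of dimension $d$, and let $B$ be the open
unit ball of some norm $|\cdot|$ on $\R^{d}$. As in \cite{CLL}, a \emph{chart}
$(\phi,U)$ consists of an open set $U\subseteq M$ and a map
$\phi:M\rightarrow\R^{d}$, defined on the whole of $M$, which restricts to a
homeomorphism from $U$ onto $B$. We always write $\phi^{-1}:B\rightarrow U$ for
the inverse of this restriction. Points outside $U$ may also be mapped into $B$.

\begin{definition}\label{atlas}
A Lip-$\gamma$ manifold with constants $\delta\in(0,1)$ and $L$ is a manifold
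$M$ with a countable, locally finite family of charts with precompact domains
such that:
\begin{enumerate}
\item the sets $U^{\delta}:=\phi^{-1}((1-\delta)B)$ cover $M$;
\item every $\phi$ has compact support, and for any two charts the map
$\phi\circ\tilde{\phi}^{-1}:B\rightarrow\R^{d}$ is Lip-$\gamma$ with norm at
most $L$.
\end{enumerate}
\end{definition}

From now on charts are taken from this family. A Lip-$\gamma_{0}$ manifold with
$\gamma_{0}\geq\gamma$ is a Lip-$\gamma$ manifold once $L$ is enlarged, so one
exponent will suffice. For a Banach space valued function or one form $\alpha$
on $M$, let $\alpha_{\phi}=(\phi^{-1})^{\ast}\alpha$ be its expression in a
chart. We call $\alpha$ Lip-$\theta$ if
$\Vert\alpha\Vert:=\sup_{\phi}\Vert\alpha_{\phi}\Vert_{\text{Lip-}\theta}$ is
finite. In particular each chart map $\phi$ is Lip-$\gamma$ on $M$, and $d\phi$
is Lip-$(\gamma-1)$ with norm at most $L$.

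We need one fact about these manifolds, the existence of bump functions.

\begin{lemma}\label{bump}
Let $(\phi,U)$ be a chart and $b\in C_{c}^{\infty}(B)$. The function $\rho$
equal to $b\circ\phi$ on $U$ and to zero elsewhere is Lip-$\gamma$ on $M$, and
its support is a compact subset of $U$.
\end{lemma}

\begin{proof}
The support is the compact set $S=\phi^{-1}(\supp b)$. Given a chart
$(\tilde{\phi},\tilde{U})$, put $O=\tilde{\phi}(U\cap\tilde{U})$ and
$A=\tilde{\phi}(S\cap\tilde{U})$. The open sets $O$ and $B\setminus A$ cover
$B$. The function $h=\rho\circ\tilde{\phi}^{-1}$ vanishes on $B\setminus A$,
and on $O$ it equals $b\circ\phi\circ\tilde{\phi}^{-1}$, whose Lip-$\gamma$
norm on $B$ is bounded by some $C=C(b,L)$. This bounds the derivatives of $h$
up to the top order $k$, and gives the H\"older estimate for two points in the
same one of the two sets. In the remaining case $u\in A$ and $v\notin O$. The
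segment $[u,v]$ is connected, so it contains a point $w\in O\setminus A$, and
\[
|D^{k}h(u)-D^{k}h(v)|=|D^{k}h(u)-D^{k}h(w)|\leq C|u-v|^{\gamma-k}.
\]
\end{proof}

\section{Rough paths on manifolds}

\subsection{Definitions}

In this section a \emph{one form} is a Banach space valued Lip-$(\gamma-1)$ one
form, and a \emph{test map} is a compactly supported Lip-$\gamma$ map from $M$
to a Banach space. The definitions are those of \cite{CLL}.

\begin{definition}\label{rp}
A geometric $p$-rough path on $M$ over $[0,T]$ with starting point $x_{0}$
assigns to each one form $\alpha$ on $M$ a geometric $p$-rough path $Z(\alpha)$
in the target space of $\alpha$, subject to two conditions.
\begin{enumerate}
\item For a test map $\psi:M\rightarrow W$, let $Z^{\psi}$ denote $Z(d\psi)$
based at $\psi(x_{0})$. Then for every one form $\beta$ on $W$
\begin{equation}\label{axiom}
Z(\psi^{\ast}\beta)=\int\beta(Z^{\psi})\,dZ^{\psi}.
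\end{equation}
\item There is a control $\omega$ such that $\Vert\alpha\Vert^{p}\omega$
controls $Z(\alpha)$ for every $\alpha$.
\end{enumerate}
Two such paths are equivalent, $Z\sim Z'$, if they have the same starting point
and agree on compactly supported one forms.
\end{definition}

We write $z^{\psi}$ for the trace of $Z^{\psi}$. Condition 2 gives, for every
chart map $\phi$,
\begin{equation}\label{modulus}
|z^{\phi}_{t}-z^{\phi}_{s}|\leq L\,\omega(s,t)^{1/p}.
\end{equation}

\begin{remark}
Condition 2 is printed in \cite{CLL} with $\Vert\alpha\Vert$ in place of
$\Vert\alpha\Vert^{p}$. The power $p$ is the one that matches the scaling of
the integral. Theorem \ref{main} does not depend on this reading, since its
proof uses condition 2 only through (\ref{modulus}), which the printed version
gives with $L^{1/p}$ for $L$.
\end{remark}

The path $Z$ \emph{misses} an open set if $Z(\alpha)$ is trivial for all
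$\alpha$ compactly supported in that set. The \emph{support} of $Z$ consists of
its starting point and the points lying in no open set that it misses.
Restriction and concatenation are performed one form at a time. The pushforward
under a map $F$ is $(F_{\ast}Z)(\beta)=Z(F^{\ast}\beta)$, started at the image
of the starting point. A path over $[s,t]$ started at $m$ has an \emph{end
point consistent with} $m'$ if $\psi(m)+Z(d\psi)^{1}_{s,t}=\psi(m')$ for all
test maps $\psi$.

\subsection{The localisation theorem and the support}

The main result is the following; its proof is given in Subsection
\ref{sec-proof}.

\begin{theorem}\label{main}
Let $Z$ be a geometric $p$-rough path on a Lip-$\gamma$ manifold $M$, with
starting point $x_{0}$ and control $\omega$. There is a unique continuous path
$x:[0,T]\rightarrow M$ such that $z^{\psi}=\psi\circ x$ for every test map
$\psi$. Moreover, for every interval $J=[s,t]$ and every chart $(\phi,U)$:
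\begin{enumerate}
\item if $x_{s}\in U^{\delta}$ and $\omega(s,t)\leq(\delta/L)^{p}$, then
$x(J)\subseteq U$;
\item if $x(J)\subseteq U$, then every compactly supported one form $\alpha$
satisfies
\begin{equation}\label{formula}
Z(\alpha)=\int\alpha_{\phi}(Z^{\phi})\,dZ^{\phi}\quad\text{over }J.
\end{equation}
\end{enumerate}
\end{theorem}

Since $\omega$ is uniformly continuous, there is a $t_{0}>0$ such that
\begin{equation}\label{tzero}
\omega(s,t)\leq(\delta/L)^{p}\quad\text{whenever }0\leq t-s\leq t_{0}.
\end{equation}
It depends only on $\omega$, $p$, $\delta$ and $L$, and so not on the starting
point. Put $K=\lceil T/t_{0}\rceil$, $s_{n}=\min(nt_{0},T)$ and
$J_{n}=[s_{n-1},s_{n}]$ for $n=1,\dots,K$. The next corollary contains all five
of the localisation statements of \cite{CLL} listed in the introduction.

\begin{corollary}\label{cor}
Let $Z$ and $x$ be as in Theorem \ref{main}, and choose charts
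$(\phi_{n},U_{n})$ with $x_{s_{n-1}}\in U_{n}^{\delta}$.
\begin{enumerate}
\item For any $J=[s,t]$, the restriction $Z|_{J}$ started at $x_{s}$ is a rough
path on $M$ with support $x(J)$. In particular $\supp Z$ is compact.
\item The paths $Z_{n}=Z|_{J_{n}}$ satisfy
\[
\supp(\phi_{n\ast}Z_{n})\subseteq\phi_{n}(U_{n}),\qquad
\supp Z_{n}=\phi_{n}^{-1}\big(\supp(\phi_{n\ast}Z_{n})\big)\subseteq U_{n}.
\]
\item For a one form $\xi$ on $\R^{d}$, the value $(\phi_{n\ast}Z_{n})(\xi)$
depends only on $\xi|_{B}$. It equals $Z_{n}(\alpha)$ if $\alpha$ is compactly
supported and $\xi|_{B}=\alpha_{\phi_{n}}$.
\item For $n<K$ the end point of $Z_{n}$ is consistent with the starting point
of $Z_{n+1}$, and $Z=Z_{1}\ast\dots\ast Z_{K}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The identity $z^{\psi}=\psi\circ x$ shows that (\ref{axiom}) restricts to $J$
with starting point $x_{s}$, and that the end points in 4 are consistent. The
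rest of 4 is the multiplicativity of $Z(\alpha)$.

By the theorem $x(J_{n})\subseteq U_{n}$. A form with compact support disjoint
from $x(J)$ therefore has trivial integral over each $J\cap J_{n}$, by
(\ref{formula}) and Lemma \ref{rules}. Hence $\supp Z|_{J}\subseteq x(J)$.
Conversely, let $r\in J$ with $x_{r}\neq x_{s}$. By Lemma \ref{bump} any
neighbourhood of $x_{r}$ contains the support of a real test map $f$ with
$f(x_{r})=1$ and $f(x_{s})=0$. Then $Z(df)^{1}_{s,r}=1$, so the neighbourhood
is not missed. This proves 1.

By (\ref{axiom}), $\phi_{n\ast}Z_{n}$ is integration over $J_{n}$ against
$Z^{\phi_{n}}$, whose trace $\phi_{n}\circ x$ lies in $B$ there. The argument
of the last paragraph, carried out in $\R^{d}$, shows that its support is
$\phi_{n}(x(J_{n}))$, which gives 2. Finally, 3 follows from Lemma \ref{rules}
and (\ref{formula}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-proof}

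We shall use two immediate consequences of (\ref{axiom}) and Lemma
\ref{rules}. Let $\Psi$ be a test map with values in a Euclidean space. Taking
$\beta=d\ell$ for a coordinate projection $\ell$ shows that the components of
$z^{\Psi}$ are the traces belonging to the components of $\Psi$. Also,
\begin{equation}\label{local}
\beta=\beta'\text{ near }z^{\Psi}(J)\quad\Longrightarrow\quad
Z(\Psi^{\ast}\beta)=Z(\Psi^{\ast}\beta')\text{ over }J.
\end{equation}

Let us say that $Z$ \emph{is at $m\in M$ at time $s$} if
$z^{\psi}_{s}=\psi(m)$ for all test maps $\psi$. There is at most one such $m$,
because bump functions separate points. By definition $Z$ is at $x_{0}$ at time
$0$.

\begin{proposition}\label{key}
Let $J=[s,t]$ and let $(\phi,U)$ be a chart. Suppose that $Z$ is at a point
$m\in U$ at time $s$ and that $z^{\phi}(J)\subseteq B$. Then (\ref{formula})
holds for every compactly supported one form $\alpha$, and at each time
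$\tau\in J$ the path $Z$ is at $\phi^{-1}(z^{\phi}_{\tau})$.
\end{proposition}

\begin{proof}
Put $(\phi_{0},U_{0})=(\phi,U)$, and choose charts $(\phi_{j},U_{j})$,
$1\leq j\leq n$, such that the sets $U_{j}^{\delta}$ cover $\supp\alpha$. Take
$b_{1},b_{2},b_{3}\in C_{c}^{\infty}(B)$ such that $b_{1}=1$ near
$z^{\phi}(J)\cup(1-\delta)\overline{B}$, $b_{2}=1$ near $\supp b_{1}$, and
$b_{3}=1$ near $\supp b_{2}$. Let $\rho_{j}$ be the bump function of Lemma
\ref{bump} formed from $b_{2}$ in the $j$th chart. We work with the test map
\[
\Psi=(\phi_{0},\rho_{0},\dots,\phi_{n},\rho_{n}),
\]
and write $(u_{0},r_{0},\dots,u_{n},r_{n})$ for the coordinates on its target.

\underline{Step 1}: \emph{The path $z^{\Psi}$ stays in $\{r_{0}=1\}$ during
$J$.} The form $b_{1}(u_{0})\,dr_{0}$ agrees with $dr_{0}$ near $z^{\Psi}(J)$.
Its pullback $b_{1}(\phi)\,d\rho_{0}$ is the zero form on $M$, since
$b_{1}\,db_{2}=0$ on $B$ and $d\rho_{0}=0$ outside $U$. By (\ref{local}),
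$Z(d\rho_{0})$ agrees over $J$ with $Z(\Psi^{\ast}0)$, which is trivial. So
$z^{\rho_{0}}$ is constant on $J$, with value
$\rho_{0}(m)=b_{2}(z^{\phi}_{s})=1$.

\underline{Step 2}: \emph{We write $\alpha=\Psi^{\ast}\beta$, where near
$\{r_{0}=1\}$ the form $\beta$ involves only the chart $\phi$.} Let
$a_{j}=b_{3}\alpha_{\phi_{j}}$, extended by zero to $\R^{d}$. Then
$\phi_{j}^{\ast}a_{j}=\alpha$ wherever $\rho_{j}\neq0$. Choose a smooth
$\eta:\R\rightarrow[0,1]$ with $\eta(0)=0$ and $\eta=1$ on $[1/2,\infty)$,
constant outside $[0,1/2]$, and define the Lip-$(\gamma-1)$ one form
\[
\beta=\sum_{j=0}^{n}\eta(r_{j})\prod_{i<j}\big(1-\eta(r_{i})\big)\,
a_{j}(u_{j})\,du_{j}.
\]
The pullback of the $j$th term vanishes where $\rho_{j}=0$, so the sum
telescopes:
\[
\Psi^{\ast}\beta
=\sum_{j=0}^{n}\eta(\rho_{j})\prod_{i<j}\big(1-\eta(\rho_{i})\big)\,\alpha
=\Big(1-\prod_{j=0}^{n}\big(1-\eta(\rho_{j})\big)\Big)\alpha=\alpha .
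\]
The last equality holds because at each point of $\supp\alpha$ some $\rho_{j}$
equals one. On the open set $\{r_{0}>1/2\}$ every term of $\beta$ with
$j\geq1$ vanishes, and $\beta=a_{0}(u_{0})\,du_{0}$.

\underline{Step 3}: The two steps, (\ref{local}) and (\ref{axiom}) give, over
$J$,
\[
Z(\alpha)=Z(\Psi^{\ast}\beta)=Z(\phi^{\ast}a_{0})
=\int a_{0}(Z^{\phi})\,dZ^{\phi}=\int\alpha_{\phi}(Z^{\phi})\,dZ^{\phi},
\]
which is (\ref{formula}). Now take $\alpha=d\psi$ for a test map $\psi$. The
second rule of Lemma \ref{rules} yields
$z^{\psi}_{\tau}-z^{\psi}_{s}=\psi(\phi^{-1}(z^{\phi}_{\tau}))-\psi(m)$, and
$z^{\psi}_{s}=\psi(m)$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Z$ is at $m$ at time $s$. Choose a chart with $m\in U^{\delta}$,
and let $\omega(s,t)\leq(\delta/L)^{p}$. By (\ref{modulus}),
\[
|z^{\phi}_{\tau}|\leq|\phi(m)|+\delta<1\qquad(s\leq\tau\leq t).
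\]
So Proposition \ref{key} applies on $[s,t]$, and $Z$ is at the point
$x_{\tau}:=\phi^{-1}(z^{\phi}_{\tau})\in U$ at each of these times. By
(\ref{tzero}) we may use this on $J_{1},\dots,J_{K}$ in turn, starting from
$x_{0}$, and we obtain the continuous path $x$ on $[0,T]$. Uniqueness of the
position at each time gives the uniqueness of $x$, and the argument just made
then proves 1. If $x(J)\subseteq U$, then
$z^{\phi}(J)=\phi(x(J))\subseteq B$, and 2 is again Proposition \ref{key}.
\end{proof}

\subsection{Concatenations of classical rough paths}

The converse is routine. Together with Theorem \ref{main} it shows that, up to
$\sim$, the rough paths on $M$ are exactly the functionals (\ref{glue}) below.

\begin{proposition}\label{converse}
Let $x:[0,T]\rightarrow M$ be continuous, and let $I_{1},\dots,I_{K}$ be the
consecutive intervals of a partition of $[0,T]$. For each $n$ let
$(\phi_{n},U_{n})$ be a chart with $x(I_{n})\subseteq U_{n}$, and let $Y_{n}$
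be a based geometric $p$-rough path over $I_{n}$ with trace $\phi_{n}\circ x$.
Then
\begin{equation}\label{glue}
Z(\alpha)=\Big(\int\alpha_{\phi_{1}}(Y_{1})\,dY_{1}\Big)\ast\dots\ast
\Big(\int\alpha_{\phi_{K}}(Y_{K})\,dY_{K}\Big)
\end{equation}
defines a geometric $p$-rough path on $M$ with starting point $x_{0}$.
\end{proposition}

\begin{proof}
Let $\psi$ be a test map. By the second rule of Lemma \ref{rules} and induction
on $n$, the path $Z^{\psi}$ has trace $\psi\circ x$ and restricts on $I_{n}$ to
$(\psi\circ\phi_{n}^{-1})_{\ast}Y_{n}$. The third rule gives (\ref{axiom}) over
each $I_{n}$, and hence over $[0,T]$.

The cut-offs implicit in (\ref{glue}) can be chosen independently of $\alpha$.
Theorem \ref{integral} thus provides controls $\omega_{n}$, independent of
$\alpha$, such that $\Vert\alpha\Vert^{p}\omega_{n}$ controls the $n$th factor.
Level $i$ of $Z(\alpha)_{s,t}$ is a sum of at most $K^{i}$ tensor products of
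levels of the factors. Condition 2 therefore holds with
$\omega(s,t)=K^{p}\sum_{n}\omega_{n}([s,t]\cap I_{n})$.
\end{proof}

\section{Rough differential equations on a manifold}\label{sec-rde}

Let $N$ and $M$ be Lip-$\gamma$ manifolds of dimensions $d_{1}$ and $d_{2}$. We
may assume that they have the same constants $\delta$ and $L$. On $E=N\times M$
we use the product charts $\xi=(\phi,\chi)$, which map $U\times V$ onto the
unit ball $B$ of the maximum norm, and we let $\pi:E\rightarrow N$ be the
projection. The maps $\xi$ need not have compact support. This does no harm,
since Definition \ref{rp} and Proposition \ref{converse}, which are all that we
use on $E$, involve the chart maps only on their domains.

Suppose we are given linear maps $g(x,y):T_{x}N\rightarrow T_{y}M$. As in
\cite{CLL}, $g$ is called Lip-$\gamma$ if its expressions
$g_{\xi}:B\rightarrow L(\R^{d_{1}},\R^{d_{2}})$ in the product charts are
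Lip-$\gamma$ with uniformly bounded norms. For a one form $\alpha$ on $E$ put
\[
\alpha^{\Gamma}(v,w)=\alpha\big(v,g(x,y)v\big),\qquad
(v,w)\in T_{x}N\oplus T_{y}M.
\]
If $g$ is Lip-$\gamma$ and $\alpha$ is Lip-$(\gamma-1)$, then $\alpha^{\Gamma}$
is Lip-$(\gamma-1)$ by the product rule in each chart.

\begin{definition}
Let $X$ be a geometric $p$-rough path on $N$ starting at $x_{0}$, and let
$y_{0}\in M$. A solution of
\begin{equation}\label{rde}
dY_{t}=g(X_{t},Y_{t})\,dX_{t},\qquad Y_{0}=y_{0},
\end{equation}
is a geometric $p$-rough path $Z$ on $E$, starting at $(x_{0},y_{0})$, such
that $\pi_{\ast}Z\sim X$ and $Z(\alpha)=Z(\alpha^{\Gamma})$ for every compactly
supported Lip-$(\gamma-1)$ one form $\alpha$ on $E$.
\end{definition}

The existence theorem of \cite{CLL} now follows by their scheme of solving in
successive charts. We obtain the fixed point identity directly by approximation.

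\begin{theorem}
If $g$ is Lip-$\gamma$, then (\ref{rde}) has a solution over the whole interval
$[0,T]$ on which $X$ is defined.
\end{theorem}

\begin{proof}
Let $x$ be the path associated with $X$ by Theorem \ref{main}. Fix
$b\in C_{c}^{\infty}(B)$ equal to one on $B'=(1-\delta/2)B$. For each product
chart $\xi=(\phi,\chi)$ consider the classical equation
\begin{equation}\label{chart-rde}
dR=f_{\xi}(R)\,dX^{\phi},\qquad f_{\xi}(z)u=\big(u,\,b(z)g_{\xi}(z)u\big),
\end{equation}
on $\R^{d_{1}+d_{2}}$. The $f_{\xi}$ have uniformly bounded Lip-$\gamma$ norms,
and the $X^{\phi}$ have a common control. By Theorem \ref{ult} there is a
$t_{1}\in(0,t_{0}]$ such that the trace of a solution moves by less than
$\delta/2$ in time $t_{1}$, whatever the chart, the initial time and the
initial point.

Let $J=[s,t]$ have length at most $t_{1}$, and suppose $y_{s}\in M$ is given.
Choose $\xi$ with $(x_{s},y_{s})\in U^{\delta}\times V^{\delta}$, and let $R$
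solve (\ref{chart-rde}) over $J$ from $\xi(x_{s},y_{s})$. Its trace stays in
$B'$. Approximate $X^{\phi}|_{J}$ by lifts of bounded variation paths $u^{k}$
started at $\phi(x_{s})$. The corresponding solutions have the form
$(u^{k},v^{k})$, and their lifts converge to $R$. For large $k$ they stay in
$B'$ and so satisfy $dv^{k}=g_{\xi}(u^{k},v^{k})\,du^{k}$. Hence $\alpha_{\xi}$
and $(\alpha^{\Gamma})_{\xi}$ have the same integral along them. Writing $\ell$
for the projection onto $\R^{d_{1}}$, we get in the limit
\begin{equation}\label{limit}
\ell_{\ast}R=X^{\phi}|_{J},\qquad
\int\alpha_{\xi}(R)\,dR=\int(\alpha^{\Gamma})_{\xi}(R)\,dR.
\end{equation}
Since $x(J)\subseteq U$ by Theorem \ref{main}, the trace of $R$ is
$\xi\circ(x,y)$ for a continuous path $y:J\rightarrow V$, and we can restart
from $y_{t}$.

Finitely many steps, beginning with $y_{0}$, cover $[0,T]$. Proposition
\ref{converse} assembles the pieces into a rough path $Z$ on $E$ starting at
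$(x_{0},y_{0})$, and $Z(\alpha)=Z(\alpha^{\Gamma})$ by (\ref{limit}). If
$\zeta$ is a compactly supported one form on $N$, then Lemma \ref{rules},
(\ref{limit}) and (\ref{formula}) give, over each step,
\[
Z(\pi^{\ast}\zeta)=\int\ell^{\ast}\zeta_{\phi}(R)\,dR
=\int\zeta_{\phi}(X^{\phi})\,dX^{\phi}=X(\zeta).
\]
Thus $\pi_{\ast}Z\sim X$.
\end{proof}

\section{Perspectives}

The proof separates the roles of the two conditions in Definition \ref{rp}.
Proposition \ref{key} uses only the chain rule. The uniform bound enters only
through the equicontinuity of the traces $z^{\phi}$, which ensures that
finitely many steps reach time $T$. On a compact manifold the atlas is finite,
so this equicontinuity is automatic. Every one form is then compactly
supported, so a functional satisfying condition 1 has the form (\ref{glue}),
and condition 2 follows from Proposition \ref{converse}. In infinite dimensions
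the argument would need a new idea, since Step 2 covers the support of a one
form by finitely many charts.

\end{document}
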